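\documentclass[12pt]{article}

\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{remark}[theo]{Remark}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\cL{\mathcal L}
\def\cP{\mathcal P}
\def\cV{\mathcal V}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\Td{\mathrm{Td}}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title{Exponential valuations on lattice polytopes valued at smooth functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study function valued valuations on the lattice polytopes of $\R^n$ that transform under the affine unimodular group like the Laplace transform. In the plane they depend on arbitrary functions of two variables. We show that they become rigid in higher dimensions. For $n\geq 3$, a simple valuation of this kind is a multiple of the Laplace transform if its values are smooth, or if they are non-negative and locally integrable. For $n\geq 4$, the valuations with smooth values are exactly the limits of linear combinations of discrete Laplace transforms, and they are parametrized by one smooth function of one variable. We also classify them for $n=3$. No growth condition is imposed. Continuity of the values does not suffice for $n=3$, where every non-trivial zero of the Riemann zeta function yields a further simple valuation.
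\end{abstract}

\section{Introduction}

A {\it lattice polytope} is the convex hull of a non-empty finite subset of $\Z^n$. We denote the family of lattice polytopes by $\cP(\Z^n)$, and the family of compact convex subsets of $\R^n$ by $\mathcal K^n$. A map $Z$ from one of these families to a vector space is a {\it valuation} if
$$
Z(P\cup Q)+Z(P\cap Q)=Z(P)+Z(Q)
$$
whenever all four sets belong to the family. It is {\it simple} if it vanishes on the sets of dimension less than $n$.

A central aim of the theory is to single out a classical construction by the valuation property and its symmetries. Hadwiger did this for the intrinsic volumes, and Betke, Kneser \cite{BeK85} for their discrete counterparts, the Ehrhart coefficients. Further discrete results are due to B\"or\"oczky, Ludwig \cite{BoL19} and Ludwig, Silverstein \cite{LuS17}. For the Laplace transform, which we write with a positive exponent as
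$$
\cL_+(K)(x)=\int_K e^{\langle v,x\rangle}\,dv,
$$
the characterization on $\mathcal K^n$ reads as follows.

\begin{theo}[Li, Ma \cite{LiM17}]
\label{LiMa}
The multiples of $\cL_+$ are the only continuous valuations $Z:\mathcal K^n\to C(\R^n)$ with
\begin{equation}
\label{equivariance}
Z(\Phi K+w)(x)=|\det\Phi|\,e^{\langle w,x\rangle}\,Z(K)(\Phi^Tx)
\end{equation}
for all $K\in\mathcal K^n$, $\Phi\in\GL(n,\R)$ and $w\in\R^n$.
\end{theo}

We are interested in the discrete version of Theorem~\ref{LiMa}. From now on, $n\geq 2$ and functions are complex valued. A valuation $Z:\cP(\Z^n)\to L^1_{\rm loc}(\R^n)$ is called {\it equivariant} if \eqref{equivariance} holds for all $K\in\cP(\Z^n)$, $\Phi\in\GL(n,\Z)$ and $w\in\Z^n$. It is called {\it smooth} if its values lie in $C^\infty(\R^n)$. Besides $\cL_+$, the basic examples are the {\it discrete Laplace transforms}
$$
\cL_m(P)(x)=\sum_{v\in P\cap\frac1m\Z^n}e^{\langle v,x\rangle},\qquad m=1,2,\ldots
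$$

The problem is well understood in the plane. B\"or\"oczky, Domokos, Freyer, Haberl, Harcos, Li \cite{BDFHHL} classified the equivariant valuations on $\cP(\Z^2)$ with measurable values. Formal power series were treated by Freyer, Ludwig, Rubey \cite{FLR} and by B\"or\"oczky, Domokos, Freyer, Haberl, Li \cite{BDFHL}. In both settings even the simple valuations form an infinite dimensional space, so the Laplace transform is not characterized. Our first result is that it is characterized in every higher dimension.

\begin{theo}
\label{simple}
Let $n\geq 3$, and let $Z$ be a simple equivariant valuation on $\cP(\Z^n)$. Suppose that
\begin{description}
\item{(i)} $Z$ is smooth, or
\item{(ii)} $Z(P)\geq 0$ for every $P\in\cP(\Z^n)$.
\end{description}
Then $Z=c\,\cL_+$ for a constant $c$.
\end{theo}

To describe the valuations that are not simple, we define the {\it parameter} of an equivariant valuation $Z$ as
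\begin{equation}
\label{parameter}
\varrho(x)=\prod_{j=1}^n\frac{x_j}{e^{x_j}-1}\cdot Z\big([0,1)^n\big)(x),
\end{equation}
where the half-open cube is evaluated by inclusion and exclusion. The parameter determines $Z$, see Proposition~\ref{parametrization}. For simple planar valuations, it is the function used in \cite{BDFHHL,BDFHL} up to a linear substitution.

For $g\in C^\infty(\R)$ and $a\in\R$, let $\Delta_ag$ be the smooth function $u\mapsto\frac{g(u)-g(a)}{u-a}$. We set
\begin{equation}
\label{rhog}
\Theta_a=1-\pi i a\,\Delta_0-2\sum_{m=1}^\infty\frac{a^2}{m^2}\,\Delta_{a/m}\Delta_{-a/m},
\qquad
\varrho_g(x)=(\Theta_{x_1}\cdots\Theta_{x_n}g)(0).
\end{equation}
By Lemma~\ref{Ehrhart-type}, $\varrho_g$ is the parameter of a smooth equivariant valuation $Z_g$. We say that smooth valuations converge if, for every $P$, their values converge locally uniformly with all derivatives.

\begin{theo}
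\label{dim4}
For $n\geq 4$ and $Z:\cP(\Z^n)\to C^\infty(\R^n)$, the following are equivalent.
\begin{description}
\item{(i)} $Z$ is an equivariant valuation.
\item{(ii)} $Z$ is a limit of linear combinations of $\cL_1,\cL_2,\ldots$
\item{(iii)} $Z=Z_g$ for some $g\in C^\infty(\R)$.
\end{description}
The function $g$ is uniquely determined by $Z$.
\end{theo}

In dimension three there are additional valuations, and they all come from the plane. We call a smooth simple equivariant valuation {\it cuspidal} if its parameter vanishes on the coordinate hyperplanes. For $n=2$, these parameters are exactly the functions $xy\,\varphi(x,y)$ where $\varphi\in C^\infty(\R^2)$ is symmetric, is odd in each variable, and satisfies
\begin{equation}
\label{three-term}
\varphi(x,y)=\varphi(x,x+y)+\varphi(x+y,y).
\end{equation}
A planar equivariant valuation $Y$ can be evaluated on lattice polygons in $\R^3$. Namely, if $A$ maps $\Z^2$ isomorphically onto the lattice points of a linear plane and $w\in\Z^3$, we put $Y(AQ+w)(x)=e^{\langle w,x\rangle}Y(Q)(A^Tx)$. For simple $Y$, let
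$$
\widehat Y(P)=\tfrac12\sum\nolimits_u Y(F(P,u)),
$$
where $u$ runs through the primitive vectors of $\Z^3$, and $F(P,u)$ is the face of $P$ with exterior normal $u$. If $\dim P=3$, this is half the sum over the facets.

\begin{theo}
\label{dim3}
The smooth equivariant valuations on $\cP(\Z^3)$ are exactly the sums $Z_g+\widehat Y$, where $g\in C^\infty(\R)$ and $Y$ is a cuspidal valuation on $\cP(\Z^2)$. Both $g$ and $Y$ are uniquely determined.
\end{theo}

Extending the terminology of \cite{FLR} to $\delta\in\C$, we call $Z$ {\it $\delta$-dilative} if $Z(mP)(x)=m^{-\delta}Z(P)(mx)$ for all $P$ and all integers $m\geq1$. Thus $\cL_+$ is $(-n)$-dilative. Our last result shows that, for $n=3$, conditions (i) and (ii) in Theorem~\ref{simple} cannot be replaced by continuity of the values.

\begin{theo}
\label{zeta}
If $\zeta(s)=0$ and $0<\mathrm{Re}\,s<1$, then there is a non-zero simple equivariant valuation $\cP(\Z^3)\to C(\R^3)$ that is $(-s)$-dilative.
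\end{theo}

\begin{remark}
For homogeneous functions, \eqref{three-term} is the three-term equation of Lewis, Zagier \cite{LeZ01}. The odd period polynomials of cusp forms for $\SL(2,\Z)$ therefore give cuspidal valuations. There are many others. If $h$ is smooth with compact support on $(0,\infty)\times\R/\Z$ and odd in its second variable, we may take
$$
\varphi(x,y)=h(|x|,y/x)+h(|y|,x/y).
$$
Each value of the resulting valuation vanishes near the origin. Hence smooth valuations are in general not determined by their Taylor series, and Theorems~\ref{simple}--\ref{dim3} do not reduce to statements about formal power series.

We do not know whether continuity of the values suffices in Theorem~\ref{simple} when $n$ is large.
\end{remark}

The core of the paper is Theorem~\ref{simple}~(i) for $n=3$. We subdivide the positive orthant by long lattice vectors that are almost orthogonal to $x$. For a cuspidal valuation, this expresses its value at $x$ through a doubly periodic solution of \eqref{three-term}. The Fourier series of that solution converges absolutely, which forces it to vanish. Hecke operators reduce the general case to the cuspidal one. Part (ii) rests on Ratner's measure classification.

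The paper is organized as follows. Section~\ref{secPrelim} collects known tools, and Section~\ref{secParam} studies the parameter and constructs $Z_g$. We prove Theorem~\ref{simple}~(i) in Section~\ref{secSimple}, Theorems~\ref{dim4} and~\ref{dim3} in Section~\ref{secClass}, Theorem~\ref{simple}~(ii) in Section~\ref{secPositive}, and Theorem~\ref{zeta} in Section~\ref{secDilative}.

\section{Preliminaries}
\label{secPrelim}

We write $e_1,\ldots,e_n$ for the standard basis and $o$ for the origin. Identities in $L^1_{\rm loc}$ are meant almost everywhere.

Let $Z$ be an equivariant valuation. By McMullen \cite{McM09}, the assignment $\mathbf 1_P\mapsto Z(P)$ extends additively to the integer combinations of indicator functions of lattice polytopes. We extend $Z$ further to cones, as Lawrence \cite{Law91} did for $\cL_1$ (see also \cite{Bar08,FLR}). Let $\tau_u$ be the translation of functions by $u$. If $\prod_j(1-\tau_{u_j})f=\sum_k c_k\mathbf 1_{P_k}$ for finitely many non-zero $u_j\in\Z^n$, $c_k\in\Z$ and $P_k\in\cP(\Z^n)$, we put
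$$
Z(f)(x)=\frac{\sum_k c_kZ(P_k)(x)}{\prod_j(1-e^{\langle u_j,x\rangle})}.
$$
Since translations commute, this is well defined, additive and equivariant. We write $Z(C)$ for $Z(\mathbf 1_C)$. If $C$ is invariant under a non-zero lattice translation, then $Z(C)=0$. The cone $C(v_1,\ldots,v_k)$ spanned by linearly independent lattice vectors satisfies
\begin{equation}
\label{cone}
Z\big(C(v_1,\ldots,v_k)\big)(x)=\frac{Z\big([0,1)v_1+\cdots+[0,1)v_k\big)(x)}{\prod_j(1-e^{\langle v_j,x\rangle})}.
\end{equation}
By triangulation, $Z$ is defined on all rational cones. If $Z$ is simple, it vanishes on lower dimensional cones and is additive under dissections of cones.

A cone is {\it unimodular} if it is spanned by part of a basis of $\Z^n$, and a fan is unimodular if all its cones are. We call a complete unimodular fan $\Sigma$ {\it adapted} to $P$ if, for each $\sigma\in\Sigma$, the forms $\langle u,\cdot\rangle$ with $u\in\sigma$ attain their minimum over $P$ at a common vertex $p_\sigma$. Finitely many lattice polytopes always have a common adapted fan. Let $\sigma^\vee$ denote the dual cone. We need the following form of Brion's formula \cite{Bri88}.

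\begin{lemma}
\label{Brion-lemma}
If $\Sigma$ is adapted to $P$, then
\begin{equation}
\label{Brion}
Z(P)(x)=\sum_{\sigma\in\Sigma,\ \dim\sigma=n}e^{\langle p_\sigma,x\rangle}Z(\sigma^\vee)(x).
\end{equation}
\end{lemma}
\begin{proof}
A point $q$ lies outside $p_\sigma+\sigma^\vee$ if and only if the relative interior of $\sigma$ meets the open convex set $\{u:\langle u,q\rangle<\min_P\langle u,\cdot\rangle\}$. This set is empty exactly when $q\in P$. Euler's relation, applied to it and to $\R^n$, gives $\mathbf 1_P=\sum_{\sigma\in\Sigma}(-1)^{n-\dim\sigma}\mathbf 1_{p_\sigma+\sigma^\vee}$. If $\dim\sigma<n$, then $Z(\sigma^\vee)=0$.
\end{proof}

A {\it star subdivision} of a unimodular fan is the stellar subdivision at the sum of the primitive generators of one of its cones.

\begin{prop}[Morelli \cite{Mor96}, W\l odarczyk \cite{Wlo97}; see also \cite{AMR99}]
\label{factorization}
Any two unimodular fans with the same support are connected by a sequence of star subdivisions and their inverses.
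\end{prop}

The last tool follows from Taylor's formula with integral remainder, applied to one linear form at a time.

\begin{lemma}
\label{division}
If $f\in C^\infty(\R^n)$ vanishes on the kernels of pairwise non-proportional linear forms $l_1,\ldots,l_k$, then $f/(l_1\cdots l_k)$ is smooth and depends continuously on $f$.
\end{lemma}

\section{Parametrization of equivariant valuations}
\label{secParam}

For an equivariant valuation with parameter $\varrho$, we put $\varphi(x)=\varrho(x)/(x_1\cdots x_n)$. By \eqref{cone}, every basis $v_1,\ldots,v_n$ of $\Z^n$ satisfies
\begin{equation}
\label{unimodular-cone}
Z\big(C(v_1,\ldots,v_n)\big)(x)=(-1)^n\varphi(\langle v_1,x\rangle,\ldots,\langle v_n,x\rangle).
\end{equation}
Let $\cV^n$ be the space of symmetric functions $\varrho\in C^\infty(\R^n)$ such that
\begin{equation}
\label{rhoformula}
(x-y)\,\varrho(x,y,z)=x\,\varrho(x-y,y,z)-y\,\varrho(x,y-x,z)
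\end{equation}
for $x,y\in\R$ and $z\in\R^{n-2}$.

\begin{prop}
\label{parametrization}
The parameter of an equivariant valuation is symmetric, satisfies \eqref{rhoformula}, and determines the valuation. The map $Z\mapsto\varrho$ is a linear homeomorphism from the smooth equivariant valuations onto $\cV^n$.
\end{prop}
\begin{proof}
Symmetry is clear, and $\varrho$ determines $Z$ by \eqref{Brion} and \eqref{unimodular-cone}. Let $u_1,\ldots,u_n$ be the basis dual to $v_1,\ldots,v_n$. The star subdivision at $u_1+u_2$ replaces $C(u_1,\ldots,u_n)$ by two cones, whose dual bases are $(v_1-v_2,v_2,v_3,\ldots)$ and $(v_1,v_2-v_1,v_3,\ldots)$. Thus \eqref{rhoformula} says that \eqref{unimodular-cone} is additive under this subdivision. This holds because the two dual cones intersect in $C(v_1,\ldots,v_n)$, and their union is invariant under translation by $v_1-v_2$.

Conversely, let $\varrho\in\cV^n$, and define $Z(P)$ by \eqref{Brion} and \eqref{unimodular-cone}. Additivity under the star subdivision at $u=u_1+\cdots+u_k$ follows by induction on $k$. Indeed, subdividing first at $u_1+u_2$ and then at $u$ gives the same cones as subdividing in the opposite order. We apply Proposition~\ref{factorization} to the normal cone of each vertex of $P$, and find that $Z(P)$ does not depend on $\Sigma$. In particular, \eqref{equivariance} holds.

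If $P\cup Q$ is convex, the minima of a linear form over $P\cup Q$ and $P\cap Q$ are the smaller and the larger of its minima over $P$ and $Q$. For a fan adapted to all four polytopes, the two vertices $p_\sigma$ of $P\cup Q$ and $P\cap Q$ are therefore those of $P$ and $Q$, in some order. Hence $Z$ is a valuation.

Finally, the summands in \eqref{Brion} have at most simple poles along finitely many hyperplanes $v^\perp$. Those with a pole along $v^\perp$ come in pairs, belonging to cones with a common facet in $v^\perp$. Their dual bases have the form $(v,v_2,\ldots,v_n)$ and $(-v,v_2+a_2v,\ldots,v_n+a_nv)$, and their vertices $p_\sigma$ differ by a multiple of $v$. So the poles cancel. By Lemma~\ref{division}, $Z(P)$ is smooth and depends continuously on $\varrho$.
\end{proof}

Next we read off the values on lower dimensional polytopes from $\varrho$.

\begin{lemma}
\label{flat}
Let $Z$ be an equivariant valuation with parameter $\varrho$.
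\begin{description}
\item{(i)} $Z$ is simple if and only if $\varrho$ is even in each variable. In this case, \eqref{rhoformula} is equivalent to \eqref{three-term} for $\varphi$ in any two of its variables.
\item{(ii)} If $n\geq3$ and $Z$ has continuous values, there is a function $\varrho^\flat$ on $\R^{n-1}$ with
$$
\varrho(x,z)-\varrho(-x,z)=-x\,\varrho^\flat(z)\qquad\mbox{for }x\in\R,\ z\in\R^{n-1},
$$
and this operation can be iterated $n$ times. If $\varrho\in\cV^n$, then $\varrho^\flat\in\cV^{n-1}$.
\item{(iii)} If $Z$ is smooth, then $3\,\partial_1^2\varrho(0,0,z)=2\,\partial_1\partial_2\varrho(0,0,z)$. Hence $\partial_1^2\varrho(0,0,z)=0$ if $Z$ is simple, and $6\,\partial_1^2\varrho(0,0,z)=\varrho^{\flat\flat}(z)$ if $n\geq 3$.
\end{description}
\end{lemma}
\begin{proof}
The cones $C(\pm e_1,e_2,\ldots,e_n)$ have a translation invariant union, so
\begin{equation}
\label{facet}
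(-1)^n\big(\varphi(x,z)+\varphi(-x,z)\big)=Z\big(C(e_2,\ldots,e_n)\big)(x,z).
\end{equation}
The right side vanishes if $Z$ is simple. Conversely, if it vanishes, then Lemma~\ref{Brion-lemma}, applied within a hyperplane, shows that $Z$ is simple. Replacing $y$ by $-y$ in \eqref{rhoformula} gives the rest of (i).

By equivariance, the right side of \eqref{facet} has the periods $z_1$ and $z_2$ as a function of $x$. Their quotient is irrational for a dense set of $z$, so by continuity the right side does not depend on $x$. This yields $\varrho^\flat$. The part of $\varrho$ that is odd in each of $x_1,\ldots,x_k$ is linear in $x_1$, and by symmetry in each of these variables. So the operation can be iterated. In the smooth case, $\varrho^\flat=-2\,\partial_1\varrho(0,\cdot)$ lies in $\cV^{n-1}$.

For (iii), let $\alpha(x^2+y^2)+\beta xy$ be the quadratic Taylor term of $\varrho(\cdot,\cdot,z)$. The cubic terms of \eqref{rhoformula} give $\beta=3\alpha$.
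\end{proof}

We now turn to the functions \eqref{rhog}. Since $\Theta_0=1$, we have $\varrho_g(x,0)=\varrho_g(x)$, and we use the same symbol for any number of variables. We put $g^\flat=2\pi i\,\Delta_0g$. The map $g\mapsto g^\flat$ is onto $C^\infty(\R)$. The Todd polynomials are defined by
$$
\prod_{j=1}^n\frac{tx_j}{e^{tx_j}-1}=\sum_{k=0}^\infty\Td_k(x)\,t^k.
$$

\begin{lemma}
\label{Ehrhart-type}
Let $g\in C^\infty(\R)$.
\begin{description}
\item{(i)} $\varrho_g\in\cV^n$, and the corresponding valuation $Z_g$ is a limit of linear combinations of the $\cL_m$. If $g\equiv c$, then $Z_g=c\,\cL_+$.
\item{(ii)} $(\varrho_g)^\flat=\varrho_{g^\flat}$, in any number of variables.
\item{(iii)} In one variable, $g\mapsto\varrho_g$ is a bijection of the space of even smooth functions, and $\varrho_g(x)=-\pi i\,g'(0)x$ for odd $g$.
\item{(iv)} In two or more variables, $g\mapsto\varrho_g$ is injective.
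\end{description}
\end{lemma}
\begin{proof}
We have $\Delta_ag(u)=\int_0^1g'(a+\theta(u-a))\,d\theta$. So iterated divided differences are smooth in the nodes, with derivatives bounded in terms of those of $g$. As $\sum m^{-2}<\infty$, the map $g\mapsto\varrho_g$ is continuous from $C^\infty(\R)$ to $C^\infty(\R^n)$.

The operator $\Delta_a$ multiplies the formal series $\sum_kt^ku^k$ by $t/(1-ta)$. By the partial fraction expansion of the cotangent, $\Theta_a$ multiplies it by
$$
\pi ta\cot(\pi ta)-\pi i\,ta=\frac{2\pi i\,ta}{e^{2\pi i\,ta}-1}.
$$
Hence $\varrho_g=(2\pi i)^k\Td_k$ for $g(u)=u^k$. The parameter of $\cL_+$ is $1$, and that of $\cL_m$ is
\begin{equation}
\label{Lm}
\prod_{j=1}^n\frac{x_j}{e^{x_j/m}-1}=\sum_{k=0}^\infty m^{n-k}\,\Td_k(x)\qquad\mbox{for }\max_j|x_j|<2\pi m.
\end{equation}
Letting $m\to\infty$, we see by induction on $k$ that $\Td_k$ lies in the closed span of these parameters. Polynomials are dense in $C^\infty(\R)$, so (i) follows from Proposition~\ref{parametrization}.

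Statement (ii) follows from $\Theta_a-\Theta_{-a}=-2\pi ia\,\Delta_0$. In one variable,
\begin{equation}
\label{one-variable}
\varrho_g(x)=g(0)-\pi i\,g'(0)x-\sum_{m=1}^\infty\big(g(x/m)+g(-x/m)-2g(0)\big).
\end{equation}
On even smooth functions $f$ with $f(0)=0$, the operator $f\mapsto\sum_mf(x/m)$ has the inverse $f\mapsto\sum_m\mu(m)f(x/m)$, where $\mu$ is the M\"obius function. Here the terms are $O(m^{-2})$ locally uniformly, with all derivatives. This proves (iii). If $\varrho_g=0$ in two variables, then $\varrho_g=\varrho_{g^\flat}=0$ in one variable. By (iii), both $g$ and $g^\flat$ are odd, so $g=0$.
\end{proof}

\begin{lemma}
\label{planar}
Every smooth simple equivariant valuation on $\cP(\Z^2)$ has the form $Z_g+Y$, where $g$ is even, $Z_g$ is simple and $Y$ is cuspidal.
\end{lemma}
\begin{proof}
Choose an even $g$ with $\varrho_g(x)=\varrho(x,0)$. Lemma~\ref{flat}~(iii) and \eqref{one-variable} give $g''(0)=0$. Thus $g^\flat$ is odd with vanishing derivative at $0$, and $\varrho_{g^\flat}=0$ in one variable. So $Z_g$ is simple. The parameter of the difference vanishes on the axes.
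\end{proof}

\section{Simple valuations}
\label{secSimple}

A simple equivariant valuation defines a modular symbol in the sense of Ash, Rudolph \cite{AsR79}. Similar cocycles of cones occur in Shintani's method, see \cite{CDG15}. For non-zero $v_1,\ldots,v_n\in\Q^n$, we put
$$
S(v_1,\ldots,v_n)=(-1)^n\operatorname{sign}\det(v_1,\ldots,v_n)\cdot Z\big(C(v_1,\ldots,v_n)\big),
$$
which is read as $0$ for dependent vectors. We write $S_Z$ if $Z$ needs to be specified.

\begin{lemma}
\label{symbol}
The symbol $S$ is alternating and does not change if a vector is replaced by a non-zero multiple. Moreover, $S(e_1,\ldots,e_n)=\varphi$, and
\begin{align}
\label{cocycle}
&\sum_{j=0}^n(-1)^jS(v_0,\ldots,v_{j-1},v_{j+1},\ldots,v_n)=0,\\
\label{symbol-equiv}
&S(\Phi v_1,\ldots,\Phi v_n)(x)=\det\Phi\cdot S(v_1,\ldots,v_n)(\Phi^Tx)\quad\mbox{for }\Phi\in\GL(n,\Z).
\end{align}
\end{lemma}
\begin{proof}
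As in \eqref{facet}, replacing $v_1$ by $-v_1$ changes the sign of $Z(C(v_1,\ldots,v_n))$. Now everything except \eqref{cocycle} is immediate. In \eqref{cocycle}, we may assume that the vectors span $\R^n$. After permuting and rescaling, $v_1,\ldots,v_n$ are independent and $v_0=v_1+\cdots+v_k$. Then \eqref{cocycle} expresses the dissection of $C(v_1,\ldots,v_n)$ into $k$ cones at $v_0$.
\end{proof}

We first consider a cuspidal valuation in dimension $n\in\{2,3\}$. By Lemma~\ref{division}, $\varphi$ is smooth. Fix a compact set $K\subset\R^n\setminus\{o\}$ and a constant $c\geq1$. For $r\geq1$, we call $w\in\Z^n\setminus\{o\}$ {\it $r$-small at $x$} if
$$
|w|\leq cr\qquad\mbox{and}\qquad|\langle w,x\rangle|\leq c/r.
$$
In the next two lemmas, implied constants depend only on the valuation, $K$ and $c$.

\begin{lemma}
\label{small}
All values of $S$ are smooth. If $w_1,\ldots,w_n$ are $r$-small at $x\in K$ and $0\leq j\leq 3$, then the derivatives of order $j$ of $S(w_1,\ldots,w_n)$ at $x$ are $O(r^{2j-34/5})$.
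\end{lemma}
\begin{proof}
Putting $y=0$ and then $y=x$ in \eqref{three-term}, we see that $\varphi$ vanishes if $x_2=x_1$ or $x_2=2x_1$. By symmetry and oddness, it vanishes on all hyperplanes $x_k=0$, $x_k=\pm x_l$ and $x_k=\pm2x_l$ with $k\neq l$. By Lemma~\ref{division}, its order of vanishing at $o$ is at least $8$ if $n=2$, and at least $21$ if $n=3$.

We use the reduction of \cite{AsR79} and keep track of sizes. Let $D=|\det(w_1,\ldots,w_n)|$. If $D>1$, there is a non-zero $w_0=\sum_ka_kw_k\in\Z^n$ with all $|a_k|\leq\frac12$. By \eqref{cocycle}, $S(w_1,\ldots,w_n)$ is the sum of the at most three symbols in which one $w_k$ is replaced by $w_0$. Their determinants are at most $D/2$ in absolute value. Moreover, $\|w_0\|\leq\frac32\max_k\|w_k\|$ for every seminorm. After at most $\log_2D$ rounds, only bases of $\Z^n$ remain. Since $3<2^{8/5}$, it follows that $S(w_1,\ldots,w_n)$ is a sum of at most $D^{8/5}$ functions $\pm\varphi\circ\Phi^T$, where every column $w$ of $\Phi\in\GL(n,\Z)$ satisfies $\|w\|\leq D^{3/5}\max_k\|w_k\|$. In particular, it is smooth.

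Now let the $w_k$ be $r$-small at $x$. In orthonormal coordinates with one axis parallel to $x$, we see that $D=O(r^{n-2})$. For $n=3$, there are $O(r^{8/5})$ terms, the entries of $\Phi$ are $O(r^{8/5})$, and $|\Phi^Tx|=O(r^{-2/5})$. So the derivatives of order $j$ are
$$
O\big(r^{8/5}\cdot r^{8j/5}\cdot r^{-2(21-j)/5}\big)=O(r^{2j-34/5}).
$$
For $n=2$, the same argument gives $O(r^j\cdot r^{-(8-j)})$, which is smaller.
\end{proof}

In the plane, the function $\psi$ of the next lemma is a continuous version of Fukuhara's Dedekind symbols \cite{Fuk98}. For homogeneous functions of two variables, extensions of this kind by continued fractions were studied by Bettin, Drappeau \cite{BeD22}.

\begin{lemma}
\label{psi}
There is a continuous function $\psi$ on $\{x\in\R^n:x_1\neq0\}$ with the following properties.
\begin{description}
\item{(i)} Let $K\subset\{x_1\neq 0\}$. If $w_k\in\Z e_1+\Z e_k$ is $r$-small at $x\in K$ for $2\leq k\leq n$, then
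$$
\psi(x)=S(e_1,w_2,\ldots,w_n)(x)+O(r^{-34/5}).
$$
\item{(ii)} For fixed $x_1$, the function $\psi$ is odd and has period $x_1$ in each of the other variables. Its Fourier coefficient at $p\in\Z^{n-1}\setminus\{o\}$ is $O(|p|^{-3})$, with a constant depending on $x_1$.
\item{(iii)} If all coordinates are non-zero, then
\begin{align*}
\varphi(x,y)&=\psi(x,y)+\psi(y,x)&&\mbox{for }n=2,\\
\varphi(x,y,z)&=\psi(x,y,z)+\psi(y,z,x)+\psi(z,x,y)&&\mbox{for }n=3.
\end{align*}
\end{description}
\end{lemma}
\begin{proof}
We may enlarge $c$. By Dirichlet's approximation theorem, vectors $w_k$ as in (i) then exist for all $x\in K$ and $r\geq 1$. Let $w_k'$ be a second choice, belonging to some $r'\in[r,2r]$. All these vectors are $r$-small with the constant $2c$. We exchange them one at a time using \eqref{cocycle}. For $n=3$, the vectors $e_1,w_2,w_2'$ are dependent, so
$$
S(e_1,w_2',w_3)-S(e_1,w_2,w_3)=S(w_2,w_2',w_3),
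$$
and similarly for $w_3$. For $n=2$, we have $S(e_1,w_2')-S(e_1,w_2)=S(w_2,w_2')$. By Lemma~\ref{small}, the exchange alters the derivatives of order $j\leq3$ at $x$ by $O(r^{2j-34/5})$.

We sum this estimate over the scales $r,2r,4r,\ldots$ with $j=0$. This shows that $S(e_1,w_2,\ldots,w_n)(x)$ has a limit $\psi(x)$ as $r\to\infty$, that the limit is independent of all choices, and that (i) holds.

Next we sum over the scales $r,r/2,r/4,\ldots$ with $j=3$, down to a scale in $[1,2)$, where only finitely many vectors are small. Since $6-34/5<0$, the third derivatives of $S(e_1,w_2,\ldots,w_n)$ at $x$ are $O(1)$, uniformly in $r$. A vector that is $r$-small at $x$ remains so, with the constant $2c$, on the ball of radius $r^{-2}$ about $x$. Let $r$ be large, and enlarge $K$ slightly. On this ball, $\psi$ then differs by $O(r^{-34/5})$ from a single smooth function whose third derivatives are $O(1)$. Thus $\psi$ is continuous. Taking $r^{-2}=3|h|$, we also get
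\begin{equation}
\label{third}
\psi(x+3h)-3\psi(x+2h)+3\psi(x+h)-\psi(x)=O(|h|^3).
\end{equation}

Let $\Phi\in\GL(n,\Z)$ have the columns $v_1,\ldots,v_n$, and let $\langle v_1,x\rangle\neq0$. If the vectors $w_k\in\Z v_1+\Z v_k$ are $r$-small at $x$, then (i) and \eqref{symbol-equiv} yield
\begin{equation}
\label{limit}
\lim_{r\to\infty}S(v_1,w_2,\ldots,w_n)(x)=\det\Phi\cdot\psi(\Phi^Tx).
\end{equation}
Replacing $e_k$ by $-e_k$ or by $e_k+e_1$ in the standard basis does not change the left side. This proves that $\psi$ is odd and periodic. For a large $p\in\Z^{n-1}$, take $h=\frac{x_1}{2|p|^2}(0,p)$. The left side of \eqref{third} then multiplies the Fourier coefficient at $p$ by $-8$, which proves (ii).

For (iii) with $n=2$, we apply \eqref{limit} to $S(e_1,e_2)=S(e_1,w)-S(e_2,w)$. For $n=3$, choose $r$-small vectors $w_{kl}\in\Z e_k+\Z e_l$. Three applications of \eqref{cocycle}, each with one vanishing term, give
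\begin{align*}
S(e_1,e_2,e_3)={}&S(e_1,w_{12},w_{13})+S(w_{12},e_2,w_{23})\\
&+S(w_{13},w_{12},e_3)+S(w_{12},w_{23},e_3).
\end{align*}
By \eqref{cocycle} again, the second line equals $S(e_3,w_{13},w_{23})+S(w_{13},w_{12},w_{23})$. The last symbol tends to $0$ by Lemma~\ref{small}, and \eqref{limit} applies to the other three.
\end{proof}

The following step distinguishes dimension three from the plane.

\begin{prop}
\label{no-cusp}
Every cuspidal valuation on $\cP(\Z^3)$ is zero.
\end{prop}
\begin{proof}
Fix $x_1\neq0$. Let $w_2,w_3$ be as in Lemma~\ref{psi}, and let $w\in\Z e_1+\Z(e_2+e_3)$ be $r$-small as well. By \eqref{cocycle},
$$
S(e_1,w_2,w_3)=S(e_1,w_2,w)+S(e_1,w,w_3)-S(w_2,w,w_3).
$$
We let $r\to\infty$ and use \eqref{limit} and Lemma~\ref{small}. This shows that the doubly periodic function $\psi(x_1,\cdot,\cdot)$ satisfies \eqref{three-term}. Its Fourier coefficients therefore satisfy $a(p,q)=a(p-q,q)+a(p,q-p)$. They are odd in $p$ and in $q$, so replacing $q$ by $-q$ gives
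$$
a(p,q)=a(p+q,q)+a(p,p+q).
$$
Let $p,q>0$, and apply this identity $N$ times. We obtain $a(p,q)$ as a sum of $2^N$ coefficients $a(p',q')$ with $p'+q'>N$. The pairs $(p',q')$ are distinct, since a pair of positive integers has at most one predecessor. By Lemma~\ref{psi}~(ii), $a$ is absolutely summable over $\Z^2$. Letting $N\to\infty$, we get $a(p,q)=0$. By oddness, all coefficients vanish. Hence $\psi=0$, and $\varphi=0$ by Lemma~\ref{psi}~(iii).
\end{proof}

It remains to control $\varrho$ on the coordinate planes. For a smooth simple equivariant valuation $Z$ on $\cP(\Z^3)$, let $\Res Z$ be the simple planar valuation with parameter $\varrho(0,\cdot,\cdot)$. We use the Hecke operators
$$
(T_mZ)(P)(x)=\sum\nolimits_N Z(NP)(N^{-T}x),
$$
where $N$ runs through the integer $n\times n$ matrices with $|\det N|=m$, modulo left multiplication by $\GL(n,\Z)$. For Ehrhart polynomials, such operators were studied by Gunnells, Rodriguez Villegas \cite{GRV07}. They preserve the smooth simple equivariant valuations. If the representatives have positive determinant, the function $\varphi$ of $T_mZ$ is
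\begin{equation}
\label{Hecke-phi}
\sum\nolimits_N S_Z(Ne_1,\ldots,Ne_n)(N^{-T}x).
\end{equation}

\begin{lemma}
\label{Hecke-stable}
The space of all valuations $\Res Z$ is invariant under every $T_m$.
\end{lemma}
\begin{proof}
For $v\in\R^3$, let $\bar v\in\R^2$ consist of its last two coordinates. Fix $x=(0,\bar x)$ with $x_2,x_3$ independent over $\Q$. For $v,w\in\Q^3\setminus\Q e_1$, let $R(v,w)$ be the value at $x$ of $x_1S_Z(e_1,v,w)$, which is smooth near $x$ by \eqref{cone}. We claim that
\begin{equation}
\label{residue}
R(v,w)=S_{\Res Z}(\bar v,\bar w)(\bar x).
\end{equation}
This holds if $e_1,v,w$ are dependent or form a basis of $\Z^3$. If $u,v,w\notin\Q e_1$, then $S_Z(u,v,w)$ is smooth near $x$, so \eqref{cocycle} gives $R(u,w)=R(u,v)+R(v,w)$. The right side of \eqref{residue} obeys the same rule. The claim follows, since any two primitive vectors of $\Z^2$ are joined by a sequence in which consecutive vectors form a basis.

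In \eqref{Hecke-phi}, we take $N=\left[\begin{smallmatrix}a&*\\0&N'\end{smallmatrix}\right]$. Here $ad=m$, the matrix $N'$ runs through the planar representatives of determinant $d$, and there are $d$ choices for the row $*$. The first coordinate of $N^{-T}x$ is $x_1/a$, so \eqref{residue} gives
$$
\Res T_mZ=m\sum_{d\mid m}T_d\Res Z.
$$
The lemma follows by induction on $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{simple} (i)]
Let $n=3$. For a smooth simple equivariant planar valuation $W$ and $x>0$, we put
$$
\ell(W)(x)=\frac1{2x}\,\partial_2^2\varrho_W(x,0).
$$
This is the coefficient of $y$ in the expansion of $\varphi_W(x,y)$ at $y=0$. By Lemma~\ref{flat}~(iii), $\ell(W)$ is bounded near $0$, and $\ell$ vanishes on all residues. Hence Lemma~\ref{Hecke-stable} gives
\begin{equation}
\label{constraint}
\ell(T_m\Res Z)=0\qquad\mbox{for all }m\geq1.
\end{equation}
We write $\Res Z=E+Y$ as in Lemma~\ref{planar}, where $E=Z_g$, and evaluate \eqref{constraint} on both parts.

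Let $p$ be a prime. The $p+1$ lattices $N^{-1}\Z^2$ in the definition of $T_p$ cover $\frac1p\Z^2$, and any two of them intersect in $\Z^2$. Thus $T_p\cL_k=p\,\cL_k+\cL_{pk}$, where $\cL_{pk}(P)(x)=\cL_k(pP)(x/p)$. By Lemma~\ref{Ehrhart-type}~(i), it follows that $(T_pE)(P)(x)=p\,E(P)(x)+E(pP)(x/p)$. Therefore
\begin{equation}
\label{ellE}
\ell(T_pE)(x)=p\,\ell(E)(x)+\tfrac1p\,\ell(E)(x/p).
\end{equation}

Let $\psi$ be the function of Lemma~\ref{psi} for $Y$. For $x>0$, the derivative $\partial_2\psi(x,\cdot)$ is continuous, with Fourier coefficients $\gamma_0=0$ and $\gamma_k=\gamma_{-k}=O(k^{-2})$. We put
$$
s_d(x)=\frac1d\sum_{b=0}^{d-1}\partial_2\psi\Big(x,\frac{bx}d\Big)=2\sum_{k=1}^\infty\gamma_{dk}.
$$
With the representatives $N=\left[\begin{smallmatrix}a&-b\\0&d\end{smallmatrix}\right]$, formula \eqref{Hecke-phi} reads
$$
\varphi_{T_mY}(x,y)=\sum_{ad=m}\ \sum_{b=0}^{d-1}S_Y(e_1,de_2-be_1)\Big(\frac xa,\frac{bx}{ad}+\frac yd\Big).
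$$
For small $y\neq0$, the vector $de_2-be_1$ is $|y|^{-1}$-small at the displayed point. By Lemma~\ref{psi}~(i), we may replace each symbol by $\psi$ with an error $O(y^2)$. Differentiating at $y=0$ gives
\begin{equation}
\label{ellY}
\ell(T_mY)(x)=\sum_{ad=m}s_d(x/a).
\end{equation}

In particular, $s_1=\ell(Y)$. From \eqref{constraint}, \eqref{ellE} and \eqref{ellY}, we obtain
$$
p\,\ell(E)(x)+\tfrac1p\,\ell(E)(x/p)+\ell(Y)(x/p)+s_p(x)=0.
$$
The last three terms stay bounded as $p\to\infty$, so $\ell(E)=0$. Lemma~\ref{flat}~(iii), applied to $\varrho_g$ in three variables, now shows that $\varrho_{g^{\flat\flat}}=0$ in one variable. As $g^{\flat\flat}$ is even, it vanishes by Lemma~\ref{Ehrhart-type}~(iii). Hence the even function $g$ is constant. After subtracting a multiple of $\cL_+$ from $Z$, we may assume that $E=0$.

Now \eqref{constraint} and \eqref{ellY} give $s_m=0$ by induction on $m$. By M\"obius inversion, $2\gamma_d=\sum_{j\geq1}\mu(j)s_{dj}(x)=0$; the double series involved converges absolutely. Thus the odd function $\psi(x,\cdot)$ vanishes for $x>0$, and $Y=0$ by Lemma~\ref{psi}~(iii). So $Z$ is cuspidal, and $Z=0$ by Proposition~\ref{no-cusp}.

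Finally, let $n>3$. For fixed $z\in\R^{n-3}$, the function $\varrho(\cdot,z)$ lies in $\cV^3$ and is even in each variable, so it is constant. By symmetry, $\varrho$ is constant.
\end{proof}

\section{Classification of smooth valuations}
\label{secClass}

Let $Y$ be a cuspidal planar valuation. Since $P\mapsto\mathbf 1_{F(P,u)}$ is a valuation for each $u$, the map $\widehat Y$ is a smooth equivariant valuation. Only $u=\pm e_j$ contribute to its value on $[0,1)^3$, and its parameter is
$$
\varrho_{\widehat Y}(x)=-\tfrac12\big(x_1\varrho_Y(x_2,x_3)+x_2\varrho_Y(x_1,x_3)+x_3\varrho_Y(x_1,x_2)\big).
$$
Consequently,
\begin{equation}
\label{hatY}
(\varrho_{\widehat Y})^\flat=\varrho_Y\qquad\mbox{and}\qquad\varrho_{\widehat Y}(x_1,x_2,0)=0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{dim3}]
Let $Z$ be a smooth equivariant valuation on $\cP(\Z^3)$. By Lemma~\ref{flat}~(ii), the odd part of $\varrho^{\flat\flat}$ is linear. So $\varrho^{\flat\flat}=\varrho_{g^{\flat\flat}}$ for some $g$, by Lemma~\ref{Ehrhart-type}~(iii) and the surjectivity of $g\mapsto g^\flat$. After subtracting $Z_g$, we may assume that $\varrho^{\flat\flat}=0$.

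Then $\varrho^\flat$ is the parameter of a simple planar valuation. By Lemma~\ref{planar}, $\varrho^\flat=\varrho_{f^\flat}+\varrho_Y$ for some $f\in C^\infty(\R)$ and a cuspidal $Y$. Hence $Z-Z_f-\widehat Y$ is simple. By Theorem~\ref{simple}~(i), it equals $Z_c$ for a constant $c$.

If $Z_g+\widehat Y=0$, then $\varrho_g(x_1,x_2)=0$ by \eqref{hatY}. So $g=0$ by Lemma~\ref{Ehrhart-type}~(iv), and $Y=0$ by \eqref{hatY}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dim4}]
Clearly (ii) implies (i). Lemma~\ref{Ehrhart-type} shows that (iii) implies (ii), and that $g$ is unique. We assume (i) and prove (iii).

Let $n=4$. We apply Theorem~\ref{dim3} to $\varrho^\flat\in\cV^3$. After subtracting some $Z_g$, we may assume that $\varrho^\flat=\varrho_{\widehat Y}$ for a cuspidal $Y$. By \eqref{hatY}, the function $\varrho(\cdot,0)\in\cV^3$ is even in each variable, so it is constant by Theorem~\ref{simple}~(i). Thus $\varrho$ is constant on the coordinate hyperplanes, and Lemma~\ref{flat}~(iii) gives
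$$
\varrho_Y=\varrho^{\flat\flat}=6\,\partial_1^2\varrho(0,0,\cdot)=0.
$$
Hence $\varrho^\flat=0$. So $Z$ is simple, and $Z=Z_c$ for a constant $c$.

For $n>4$, induction gives $\varrho^\flat=\varrho_{g^\flat}$ for some $g$. Then $Z-Z_g$ is simple, and Theorem~\ref{simple}~(i) applies again.
\end{proof}

\section{Non-negative valuations}
\label{secPositive}

The group $G=\SL(3,\R)$ acts transitively on
$$
X=\{(x,v)\in\R^3\times\R^3:\langle v,x\rangle=1\}
$$
by $(x,v)\mapsto(\Phi^{-T}x,\Phi v)$. The stabilizer of $(e_3,e_3)$ is $H=\SL(2,\R)$. Let $\Gamma=\SL(3,\Z)$, and let $X_0\subset X$ consist of the pairs in which $x$ or $v$ spans a rational line.

\begin{lemma}
\label{Ratner}
A $\Gamma$ invariant Radon measure on $X$ that vanishes on $X_0$ is $G$ invariant.
\end{lemma}
\begin{proof}
The $\Gamma$ invariant Radon measures on $G/H$ correspond to the $H$ invariant Radon measures on $\Gamma\backslash G$. For such a measure, Dani \cite{Dan79} showed that $\Gamma\backslash G$ is a countable union of sets of finite measure that are invariant under a given unipotent one-parameter subgroup of $H$. By the Mautner phenomenon, these sets are $H$ invariant up to null sets. So the measure is an integral of finite ergodic ones. By Ratner \cite{Rat91}, each of those is the $L$ invariant measure on a closed orbit $\Gamma\Phi L$, where $L\supset H$ is a closed connected subgroup. It suffices to show that $\Phi L\cdot(e_3,e_3)\subset X_0$ if $L\neq G$.

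The proper irreducible subalgebras of $\mathfrak{sl}(3,\R)$ have dimension three, so none of them contains the Lie algebra of $H$. Hence $L$ preserves $\R e_3$ or $e_3^\perp$. By duality, we may assume the former. Then the commutator subgroup of the lattice $\Gamma\cap\Phi L\Phi^{-1}$ fixes $\Phi e_3$. By the Borel density theorem (see \cite[Section~4.7]{Mor05}), the Zariski closure of this lattice contains the perfect group $\Phi H\Phi^{-1}$, and so does the Zariski closure of its commutator subgroup. The fixed space of the commutator subgroup is therefore exactly $\R\Phi e_3$. This line is rational, as the group consists of integer matrices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{simple} (ii)]
Let $n=3$. By \eqref{parameter}, we have $\varrho\geq0$. We discard an invariant null set of $x$, outside of which the countably many identities and inequalities used below hold.

Let $A_x=\{v:\langle v,x\rangle=1\}$. For a rational cone $C$ with $\langle\cdot,x\rangle>0$ on $C\setminus\{o\}$, we assign the number $-Z(C)(x)$ to the polygon $C\cap A_x$. This assignment is additive under dissections, and it is non-negative by \eqref{unimodular-cone}. Riemann sums over fine dissections define a Radon measure $\nu_x$ on $A_x$, depending measurably on $x$, with
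\begin{equation}
\label{sandwich}
\nu_x(A_x\cap{\rm int}\,C)\leq-Z(C)(x)\leq\nu_x(A_x\cap C).
\end{equation}
Since $Z(C)$ is locally integrable on the interior of $C^\vee$, the measure $\nu=\int\nu_x\,dx$ is a Radon measure on $X$. It is $\Gamma$ invariant.

We claim that $\nu(X_0)=0$. The points $x$ on rational lines form a null set. By invariance, it remains to show that $\nu_x$ has no atom on $\R e_1$ for almost all $x$ with $x_1>0$. By \eqref{three-term}, the number $\varphi(x_1,x_2+kx_1,x_3+lx_1)$ is non-negative and non-increasing in the integers $k$ and $l$, once the arguments are positive. Let $\alpha(x_2,x_3)$ be its limit as $k,l\to\infty$. For almost every $x_1$, the function $\alpha$ is locally integrable, has period $x_1$ in both variables, and satisfies \eqref{three-term}. Its integral $I$ over a period square thus satisfies $I=2I$, so $\alpha=0$ almost everywhere. The union of the four cones $C(e_1,ke_1\pm e_2,ke_1\pm e_3)$ is a convex cone with $e_1$ in its interior. Letting $k\to\infty$ in \eqref{sandwich}, we bound the mass of the atom by $\sum\alpha(\pm x_2,\pm x_3)=0$. This proves the claim.

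By Lemma~\ref{Ratner}, $\nu$ is $G$ invariant. The same is true of the non-zero measure obtained from $\cL_+$, so $\nu$ is a multiple of the latter, say by $c$. For almost every $x$, the measure $\nu_x$ then vanishes on lines, and \eqref{sandwich} gives $Z(C)(x)=c\,\cL_+(C)(x)$. Hence $\varrho=c$ on the positive orthant, and everywhere by evenness.

Let $n>3$. For almost every $z\in\R^{n-3}$, the case $n=3$ applies to the valuation $P\mapsto Z(P\times[0,1]^{n-3})(\cdot,z)$. So $\varrho$ does not depend on its first three variables. By symmetry, it is constant.
\end{proof}

\section{Dilative valuations}
\label{secDilative}

For real $\lambda\neq0$, the function $\prod_jx_j/(e^{x_j/\lambda}-1)$ lies in $\cV^n$, because $\cV^n$ is invariant under rescaling of the argument. Let $\cL_\lambda$ be the corresponding valuation. By \eqref{Lm}, it interpolates the discrete Laplace transforms. We obtain Theorem~\ref{zeta} from a Mellin transform in $\lambda$. The zeros of $\zeta$ play a related role for the period functions of Eisenstein series in \cite{LeZ01}.

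\begin{lemma}
\label{small-lambda}
Let $h_P$ be the support function of $P\in\cP(\Z^n)$. As $\lambda\to0^+$, we have, locally uniformly in $x$,
$$
\cL_\lambda(P)(x)=e^{h_P(x)}+O(\lambda),\qquad\cL_{-\lambda}(P)(x)=e^{-h_P(-x)}+O(\lambda).
$$
\end{lemma}
\begin{proof}
The main terms are valuations in $P$. By \cite{BeK85}, $\mathbf 1_P$ is an integer combination of indicator functions of unimodular simplices. So let $P$ be such a simplex, with vertices $p_0,\ldots,p_k$. For $\lambda$ of either sign, put $y_j=e^{\langle p_j,x\rangle/\lambda}$. Iterating \eqref{facet}, we see that $\cL_\lambda$ takes the value $\prod_j(1-e^{\langle v_j,x\rangle/\lambda})^{-1}$ on a unimodular cone $C(v_1,\ldots,v_k)$. Brion's formula in the affine hull of $P$ gives
$$
\cL_\lambda(P)(x)=\sum_{j=0}^k\frac{y_j^{\lambda+k}}{\prod_{l\neq j}(y_j-y_l)}.
$$
By the Hermite--Genocchi formula, this divided difference is $\binom{\lambda+k}{k}$ times the mean of $(\sum_j\theta_jy_j)^\lambda$ over the simplex $\theta_j\geq0$, $\sum_j\theta_j=1$. If $y_0$ is the largest $y_j$, then $\theta_0y_0\leq\sum_j\theta_jy_j\leq y_0$. The mean of $|\theta_0^\lambda-1|$ is $O(|\lambda|)$, so $\cL_\lambda(P)(x)=y_0^\lambda\,(1+O(|\lambda|))$.
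\end{proof}

\begin{proof}[Proof of Theorem~\ref{zeta}]
Let $n=3$, and let $E_k$ be the valuation with parameter $\Td_k$. For $\lambda>0$, consider the equivariant valuation
$$
M_\lambda(P)(x)=\big(\cL_\lambda-\cL_{-\lambda}-2\lambda^3E_0-2\lambda E_2\big)(P)(x)-e^{h_P(x)}+e^{-h_P(-x)}.
$$
Locally uniformly in $x$, it is $O(\lambda)$ as $\lambda\to0$ by Lemma~\ref{small-lambda}. It is $O(1)$ as $\lambda\to\infty$ by the expansion \eqref{Lm} and Proposition~\ref{parametrization}. For $0<\mathrm{Re}\,s<1$, the integral
$$
Z=\int_0^\infty M_\lambda\,\lambda^{-s-1}\,d\lambda
$$
is therefore an equivariant valuation with continuous values.

The parameter of $M_\lambda$ is invariant under $x\mapsto-x$, and it is positively homogeneous of degree $3$ in $(x,\lambda)$. Hence the parameter $\varrho$ of $Z$ satisfies $\varrho(-x)=\varrho(x)$ and is positively homogeneous of degree $3-s$. By \eqref{Brion}, $Z$ is $(-s)$-dilative. For $t\neq 0$, the substitution $u=|t|/\lambda$ and the classical integrals for $\Gamma(s)\zeta(s)$ give
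\begin{align*}
\varrho^{\flat\flat}(t)&=2|t|^{1-s}\int_0^\infty\Big(\frac1{e^u-1}-\frac1u\Big)u^{s-1}\,du=2|t|^{1-s}\,\Gamma(s)\zeta(s),\\
\varrho(t,0,0)&=2|t|^{3-s}\int_0^\infty\Big(\frac1{e^u-1}-\frac1u+\frac12-\frac u{12}\Big)u^{s-3}\,du\\
&=2|t|^{3-s}\,\Gamma(s-2)\zeta(s-2).
\end{align*}
Since $\zeta$ has no zeros with real part in $(-2,-1)$, we have $Z\neq0$.

If $\zeta(s)=0$, then $\varrho^{\flat\flat}=0$, so $\varrho^\flat$ is even in each variable. On the other hand, $\varrho(-x)=\varrho(x)$ implies $\varrho^\flat(-z)=-\varrho^\flat(z)$. Thus $\varrho^\flat=0$, and $Z$ is simple by Lemma~\ref{flat}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMR99} D. Abramovich, K. Matsuki, S. Rashid: A note on the factorization theorem of toric birational maps after Morelli and its toroidal extension. Tohoku Math. J., 51 (1999), 489--537.

\bibitem{AsR79} A. Ash, L. Rudolph: The modular symbol and continued fractions in higher dimensions. Invent. Math., 55 (1979), 241--250.

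\bibitem{Bar08} A. Barvinok: Integer points in polyhedra. EMS, Z\"urich, 2008.

\bibitem{BeK85} U. Betke, M. Kneser: Zerlegungen und Bewertungen von Gitterpolytopen. J. Reine Angew. Math., 358 (1985), 202--208.

\bibitem{BeD22} S. Bettin, S. Drappeau: On quantum modular forms of non-zero weights. arXiv:2210.07854.

\bibitem{BDFHHL} K.J. B\"or\"oczky, M. Domokos, A. Freyer, C. Haberl, G. Harcos, J. Li: Exponential valuations on lattice polygons. arXiv:2411.09383.

\bibitem{BDFHL} K.J. B\"or\"oczky, M. Domokos, A. Freyer, C. Haberl, J. Li: Exponential valuations on lattice polygons valued at formal power series. arXiv:2510.04544.

\bibitem{BoL19} K.J. B\"or\"oczky, M. Ludwig: Minkowski valuations on lattice polytopes. J. Eur. Math. Soc., 21 (2019), 163--197.

\bibitem{Bri88} M. Brion: Points entiers dans les poly\`edres convexes. Ann. Sci. \'Ecole Norm. Sup., 21 (1988), 653--663.

\bibitem{CDG15} P. Charollois, S. Dasgupta, M. Greenberg: Integral Eisenstein cocycles on $\mathrm{GL}_n$, II: Shintani's method. Comment. Math. Helv., 90 (2015), 435--477.

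\bibitem{Dan79} S.G. Dani: On invariant measures, minimal sets and a lemma of Margulis. Invent. Math., 51 (1979), 239--260.

\bibitem{FLR} A. Freyer, M. Ludwig, M. Rubey: Unimodular valuations beyond Ehrhart. arXiv:2407.07691.

\bibitem{Fuk98} S. Fukuhara: Modular forms, generalized Dedekind symbols and period polynomials. Math. Ann., 310 (1998), 83--101.

\bibitem{GRV07} P.E. Gunnells, F. Rodriguez Villegas: Lattice polytopes, Hecke operators, and the Ehrhart polynomial. Selecta Math., 13 (2007), 253--276.

\bibitem{Law91} J. Lawrence: Rational-function-valued valuations on polyhedra. In: Discrete and computational geometry, DIMACS Ser. 6, AMS, 1991, 199--208.

\bibitem{LeZ01} J. Lewis, D. Zagier: Period functions for Maass wave forms. I. Ann. of Math., 153 (2001), 191--258.

\bibitem{LiM17} J. Li, D. Ma: Laplace transforms and valuations. J. Funct. Anal., 272 (2017), 738--758.

\bibitem{LuS17} M. Ludwig, L. Silverstein: Tensor valuations on lattice polytopes. Adv. Math., 319 (2017), 76--110.

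\bibitem{McM09} P. McMullen: Valuations on lattice polytopes. Adv. Math., 220 (2009), 303--323.

\bibitem{Mor96} R. Morelli: The birational geometry of toric varieties. J. Algebraic Geom., 5 (1996), 751--782.

\bibitem{Mor05} D.W. Morris: Ratner's theorems on unipotent flows. University of Chicago Press, 2005.

\bibitem{Rat91} M. Ratner: On Raghunathan's measure conjecture. Ann. of Math., 134 (1991), 545--607.

\bibitem{Wlo97} J. W\l odarczyk: Decomposition of birational toric maps in blow-ups and blow-downs. Trans. Amer. Math. Soc., 349 (1997), 373--411.

\end{thebibliography}

\end{document}
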